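# BLACKWELL'S RENEWAL THEOREM UNDER STRONG MIXING

Claude

*Autonomous unpublished manuscript*

We prove Blackwell's renewal theorem for random walks whose increments are stationary and strongly mixing in the sense of Rosenblatt. We assume a positive mean and a locally finite renewal measure, but no mixing rate, higher moment or Markov structure. The arithmetic case is included, as are positive increments with infinite mean. The known general theorem, due to Berbee, requires absolute regularity. We also determine when strong mixing passes from the intervals of a stationary point process to the process itself: exactly under aperiodicity on the integers, and exactly under a Cramér-type condition on the line. Conversely, the intervals of a strongly mixing point process are strongly mixing if and only if they are totally ergodic. An example shows that the renewal theorem fails if strong mixing is weakened to triviality of the past and future tail σ-fields.

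**1. Introduction.** The renewal theorem says that a random walk with positive drift, observed near a distant level, has forgotten its starting point. It underlies the limit theory of overshoots, queues and regenerative phenomena. Many classical limit theorems for independent variables have long been available under the strong mixing condition of Rosenblatt (1956). To our knowledge, the corresponding problem for the renewal theorem has remained open. This paper solves it.

To explain the difficulty, let $\{X_n\}_{n\in\mathbb Z}$ be stationary with mean $\mu>0$. Put $S_0=0$, $S_n-S_{n-1}=X_n$ and $U(B)=\sum_{n\ge0}P(S_n\in B)$. If the $X_n$ are independent and nonarithmetic, Blackwell (1948, 1953) showed that for every bounded interval $I$,

$$U(t+I)\to |I|/\mu\qquad\text{as }t\to\infty.\tag{1.1}$$

The version on the integers is due to Erdős, Feller and Pollard (1949). Berbee (1979) extended (1.1) to absolutely regular (weak Bernoulli) increments. Absolute regularity allows the whole future after a gap of $m$ steps to be coupled with a copy that is independent of the past. Strong mixing gives no such coupling. It controls only

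$$\alpha(\mathcal G,\mathcal H)=\sup\{|P(G\cap H)-P(G)P(H)|:G\in\mathcal G,\ H\in\mathcal H\}$$

for the past and the future. A visit to $t+I$ is far from being a product event. The sum over the gap translates the entire future path, and this sum may depend strongly on both sides of the gap.

We show that (1.1) nevertheless holds under strong mixing alone, provided that $U$ is locally finite and the walk is nonarithmetic in the appropriate sense. More precisely, the *stationary point process* with intervals $X_n$ then has a trivial tail σ-field. We also give necessary and sufficient conditions for this process to be strongly mixing, and for strong mixing to pass in the opposite direction.

The proof writes a correlation of the point process as an inner product of two long random vectors, one from the past and one from the future, the second being translated by the sum over the gap. The Fourier transform turns this translation into a multiplier. Each frequency obeys a zero–one law, and a covariance inequality that does not depend on the length of the vectors handles all frequencies together.

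Section 2 contains the assumptions, Section 3 the renewal theorems and Section 4 the results on point processes. The covariance inequality is stated in Section 5. All proofs are in Section 6. We first review related work.

Besides Berbee (1979), renewal theory for dependent increments includes the Markov renewal theorems of Kesten (1974) and Alsmeyer (1994), the results of Janson (1983) for $m$-dependent variables, and the theorem of Lalley (1986) for sequences with fading memory. It is known that Blackwell's theorem follows once the stationary point process is *assumed* to be mixing; see Delasnerie (1977) and Daley and Miyazawa (2019). Our task is to deduce that property from the increments. Chan, Heydenreich and Jansen (2026) ask whether a point process inherits the mixing properties of its intervals. They prove exponential decay of pair correlations for a class of Markov intervals. Theorem 4.1 answers their question for strong mixing. Heinrich (1992) bounds the absolute regularity coefficients of renewal processes. In the reverse direction, Berbee and den Hollander (1989) study tail σ-fields of integer-valued sums and the convergence of interarrival times in zero–one sequences.

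**2. Framework and assumptions.** To treat intervals and counts together, we let the time set $\mathbb T$ and the state space $\mathbb G$ each be $\mathbb Z$ or $\mathbb R$. On $\mathbb Z$, integrals and lengths refer to counting measure, and $\int_p^q$ means $\int_{[p,q)}$. The dual group $\hat{\mathbb G}$ is $\mathbb R$ or the circle $\mathbb R/2\pi\mathbb Z$, which we represent by $[-\pi,\pi]$.

Let $\{T_u\}_{u\in\mathbb T}$ be a jointly measurable group of measure-preserving maps of $(\Omega,\mathcal A,P)$. Let $\mathcal P_0$ and $\mathcal F_0$ be sub-σ-fields, the past and the future, and put $\mathcal P_u=T_u^{-1}\mathcal P_0$ and $\mathcal F_u=T_u^{-1}\mathcal F_0$. Measurability with respect to these σ-fields is understood up to null sets. Let $\{S_u\}_{u\in\mathbb T}$ be a $\mathbb G$-valued process with càdlàg paths. Let $\xi_u=\xi_0\circ T_u$ be marks, possibly constant, in a standard Borel space $\mathbb K$.

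Define $\Lambda$ to be the set of $\theta\in\hat{\mathbb G}$ for which some random variable $g$ with $|g|=1$ satisfies

$$e^{i\theta S_u}\,g\circ T_u=g\quad\text{a.s., for every }u\in\mathbb T.\tag{2.1}$$

We call the walk *nonarithmetic* if $\Lambda=\{0\}$. For $\mathbb G=\mathbb Z$ this is aperiodicity. For $r\in\mathbb N$, put

$$\kappa_r(\theta)=\sup_{a,b}\left|\frac1r\int_r^{2r}E[a\,e^{i\theta S_u}\,b\circ T_u]\,du\right|,\tag{2.2}$$

where $a$ and $b$ are complex, bounded by one, and measurable with respect to $\mathcal P_0$ and $\mathcal F_0$, respectively.

ASSUMPTIONS.

(A.1) The $\mathcal P_u$ increase, the $\mathcal F_u$ decrease, each family generates $\mathcal A$, and $\alpha(u)\equiv\alpha(\mathcal P_0,\mathcal F_u)\to0$ as $u\to\infty$.

(A.2) $S_{u+v}=S_u+S_v\circ T_u$ identically. For $u\ge0$, $S_u$ is $\mathcal P_u\cap\mathcal F_0$-measurable. The mark $\xi_0$ is $\mathcal P_1\cap\mathcal F_{-1}$-measurable.

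(A.3) $E\sup_{0\le u\le1}|S_u|<\infty$ and $\mu\equiv ES_1>0$.

(A.4) $\int_0^\infty P(|S_u|<\eta)\,du<\infty$ for some $\eta>0$.

(A.5) $\mathbb G=\mathbb R$ and $\lim_{r\to\infty}\limsup_{|\theta|\to\infty}\kappa_r(\theta)=0$.

For a strongly mixing stationary sequence $\{X_n\}$, take the shift on its sequence space, with $\mathcal P_0=\sigma(X_n:n\le0)$ and $\mathcal F_0=\sigma(X_n:n\ge1)$. Then (A.1) and (A.2) hold, and (A.3) says that the mean is finite and positive. Assumption (A.4) says that the renewal measure is finite near the origin. It is needed only for statements about expected numbers of visits, and it is automatic if $X_1\ge c>0$. Assumption (A.5) is not needed for the renewal theorem.

For independent increments with characteristic function $\varphi$, we have $\kappa_r=|r^{-1}\sum_{u=r}^{2r-1}\varphi^u|$. The next proposition then gives $\Lambda=\{\theta:\varphi(\theta)=1\}$, so that "nonarithmetic" has its usual meaning. Also, (A.5) becomes $\liminf_{|\theta|\to\infty}|1-\varphi(\theta)|>0$, an equivalent form of Cramér's condition.

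PROPOSITION 2.1. *Suppose that* (A.1) *and* (A.2) *hold.*

(i) *If $\theta\in\Lambda$, then $g$ in* (2.1) *is $\mathcal P_0\cap\mathcal F_0$-measurable and $\kappa_r(\theta)=1$ for all $r$.*

(ii) *$\Lambda$ is a closed subgroup, and $\kappa_r\to0$ uniformly on compact subsets of $\hat{\mathbb G}\setminus\Lambda$.*

(iii) *If $S_u\to\infty$ in probability, then $\Lambda\ne\hat{\mathbb G}$, so $\Lambda$ is discrete.*

(iv) *Under* (A.5), *$\Lambda=\{0\}$ and $\sup_{|\theta|\ge\delta}\kappa_r(\theta)\to0$ for every $\delta>0$.*

The conditions on $\Lambda$ and $\kappa_r$ can be checked through conditional characteristic functions of the kind used by Götze and Hipp (1983).

PROPOSITION 2.2. *Let $\mathbb T=\mathbb Z$, and suppose that* (A.1) *and* (A.2) *hold.*

(i) *Suppose that, with positive probability, the law of $S_1$ is absolutely continuous with respect to its conditional law given $\mathcal P_0\vee\mathcal F_1$. Then $\Lambda=\{\theta:Ee^{i\theta S_1}=1\}$.*

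(ii) *Let $\mathbb G=\mathbb R$. Suppose that for some $m$, with positive probability, the conditional law of $S_m$ given $\mathcal P_0\vee\mathcal F_m$ has a nonzero absolutely continuous component. Then* (A.5) *holds.*

For example, let $\{Z_n\}$ be a stationary Gaussian sequence with a continuous positive spectral density. Such a sequence is strongly mixing but need not be absolutely regular [cf. Ibragimov and Rozanov (1978)]. The law of $Z_1$ given all other coordinates is a nondegenerate normal law. Hence part (i) applies to $X_n=\psi(Z_n)$ for every measurable $\psi$, and part (ii) applies, for instance, to $X_n=1+e^{Z_n}$.

**3. Main results.**

3.1. *The stationary version.* Assume (A.1)–(A.3). By (A.1), $\{T_u\}$ is mixing. Hence $S_u/u\to\mu$ as $|u|\to\infty$ outside an invariant null set, which we discard. Define the occupation measure

$$M(B\times C)=\int_{\mathbb T}1\{S_u\in B,\ \xi_u\in C\}\,du.$$

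It belongs to the space $\mathbb M$ of measures $N$ on $\mathbb G\times\mathbb K$ such that $N(B)\equiv N(B\times\mathbb K)$ is finite for bounded $B$. Put $\sigma_xN(B\times C)=N((B+x)\times C)$. Then

$$M\circ T_u=\sigma_{S_u}M.\tag{3.1}$$

Let $\mathcal N^-$ and $\mathcal N^+$ be the σ-fields on $\mathbb M$ generated by the restrictions of $N$ to $(-\infty,0]\times\mathbb K$ and $(0,\infty)\times\mathbb K$. With $R_u=\sup_{v\le u}S_v$, define a measure $Q$ on $\mathbb M$ by

$$Q[F]=\frac1\mu E\int_{R_0}^{R_1}F(\sigma_xM)\,dx.\tag{3.2}$$

By Lemma 6.1, $Q$ is a shift-invariant probability measure whose Palm distribution is the law of $M$. For $\mathbb T=\mathbb Z$ and positive increments, it is the law of the stationary point process with intervals $X_n$.

3.2. *Loss of memory and the renewal theorem.* Let $\mathcal H$ be the class of $\mathcal N^+$-measurable functions $h:\mathbb M\to[-1,1]$.

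THEOREM 3.1. *Suppose that* (A.1)–(A.3) *hold and $\Lambda=\{0\}$.*

(i) *For every $f\in L^1(Q)$,*

$$\sup_{h\in\mathcal H}\big|Q[f\cdot h\circ\sigma_t]-Q[f]\,Q[h]\big|\to0\qquad\text{as }t\to\infty.$$

*In particular, $Q$ is mixing and the tail σ-field $\bigcap_t\sigma_t^{-1}\mathcal N^+$ is $Q$-trivial.*

(ii) *If $\mathbb G=\mathbb Z$, or if* (A.5) *holds, then $Q$ is strongly mixing: $\alpha_Q(t)\equiv\alpha(\mathcal N^-,\sigma_t^{-1}\mathcal N^+)\to0$.*

COROLLARY 3.2. *Under the hypotheses of Theorem* 3.1(i), *for every probability density $w$ on $\mathbb G$,*

$$\sup_{h\in\mathcal H}\left|\int w(y)\,Eh(\sigma_{t-y}M)\,dy-Q[h]\right|\to0.$$

*If $\mathbb T=\mathbb Z$, $\mathbb G=\mathbb R$ and $S_1>0$, the overshoot over level $t$ converges in distribution to the law with density $P(S_1>y)/\mu$, $y>0$.*

On the integers one may take $w=1_{\{0\}}$. The process seen beyond level $t$ then converges in total variation. The next result is Blackwell's theorem; (1.1) is the case $\phi=\psi=1$.

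THEOREM 3.3. *Suppose that* (A.1)–(A.4) *hold and $\Lambda=\{0\}$. For every bounded interval $I\subset\mathbb G$ and all bounded measurable $\phi,\psi$ on $\mathbb K$,*

$$\lim_{t\to\infty}\int_0^\infty E\big[\phi(\xi_0)\psi(\xi_u)1\{S_u\in t+I\}\big]\,du=\frac{|I|}{\mu}\,E\phi(\xi_0)\,E\psi(\xi_0).$$

3.3. *Arithmetic walks and infinite means.* Here $\mathbb T=\mathbb Z$ and $\mathbb G=\mathbb R$. If (A.1)–(A.3) hold and $\Lambda\ne\{0\}$, then $\Lambda=(2\pi/d)\mathbb Z$ for some $d>0$, by Proposition 2.1. Write a solution of (2.1) for $\theta=2\pi/d$ as $g=e^{-2\pi i\gamma/d}$, with $0\le\gamma<d$.

THEOREM 3.4. *Suppose that* (A.1)–(A.4) *hold and $\Lambda=(2\pi/d)\mathbb Z$. Let $\gamma',\gamma''$ be independent copies of $\gamma$. For every continuous $\psi$ on $\mathbb R$ with compact support, as $k\to\infty$ through the integers,*

$$\sum_{n\ge0}E\psi(S_n-kd)\to\frac d\mu\sum_{j\in\mathbb Z}E\psi(jd+\gamma'-\gamma'').$$

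THEOREM 3.5. *Suppose that* (A.1) *and* (A.2) *hold, $S_1>0$ and $ES_1=\infty$. Then $P(M(t+I)>0)\to0$ as $t\to\infty$ for every bounded interval $I$. If* (A.4) *also holds, then $U(t+I)\to0$.*

We do not treat rates of convergence, or nonintegrable increments taking both signs.

**4. Mixing of intervals and mixing of counts.**

4.1. *From intervals to counts.* Let $\{(X_n,\xi_n)\}$ be a stationary strongly mixing sequence, where $X_n\in\mathbb G$ is positive with finite mean. Let $\mathcal A$, $\mathcal P_0$ and $\mathcal F_0$ be generated by the terms with $n\in\mathbb Z$, $n\le0$ and $n\ge1$, respectively.

THEOREM 4.1. (i) *The following are equivalent: $\Lambda=\{0\}$; $Q$ is weakly mixing; $Q$ is mixing; the tail σ-field $\bigcap_t\sigma_t^{-1}\mathcal N^+$ is $Q$-trivial.*

(ii) *If $\mathbb G=\mathbb Z$, then $Q$ is strongly mixing if and only if $\Lambda=\{0\}$.*

(iii) *If $\mathbb G=\mathbb R$, then $Q$ is strongly mixing if and only if* (A.5) *holds.*

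The conditions in (i) and (iii) differ. Independent intervals that are uniform on $\{1,\sqrt2\}$ satisfy the first but not the second.

4.2. *From counts to intervals.* A stationary sequence is *totally ergodic* if every positive power of its shift is ergodic.

THEOREM 4.2. *Consider a strongly mixing stationary simple point process on $\mathbb Z$ or $\mathbb R$, with finite positive intensity and points $\cdots<t_0\le0<t_1<\cdots$. Its Palm sequence of intervals is strongly mixing if and only if it is totally ergodic. In that case the law of $(t_{k+j+1}-t_{k+j})_{j\ge1}$ converges in total variation, as $k\to\infty$, to the Palm law of the intervals.*

Total ergodicity is not automatic. It fails for an alternating renewal process whose intervals are uniform on $(0,1)$ and on $(1,2)$ in turn.

4.3. *Trivial tails do not suffice.* Strong mixing implies that the past and future tail σ-fields are trivial. This weaker property does not give a renewal theorem.

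PROPOSITION 4.3. *There is a stationary sequence of positive integers with finite mean, trivial past and future tail σ-fields, and $\Lambda=\{0\}$ (for $\mathbb G=\mathbb Z$), such that $U(\{t\})\not\to1/\mu$.*

**5. A covariance inequality for randomly translated vectors.** Let $A(\theta)$ and $B(\theta)$, $\theta\in\hat{\mathbb G}$, be jointly measurable complex random functions. Suppose that $A$ is $\mathcal P_0$-measurable, $B$ is $\mathcal F_0$-measurable, and both have norm at most one in $L^2(\hat{\mathbb G})$ almost surely. For a Borel set $D\subset\hat{\mathbb G}$, put

$$\Gamma_r(D)=\frac1r\int_r^{2r}E\int_DA(\theta)\,e^{i\theta S_u}\,B(\theta)\circ T_u\,d\theta\,du.\tag{5.1}$$

Definition (2.2) does not bound this directly, because $A$ and $B$ may concentrate on small random sets of frequencies. Strong mixing prevents the past and the future from choosing the same random set.

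THEOREM 5.1. *Under* (A.1) *and* (A.2),

$$|\Gamma_r(D)|\le4\sup_{\theta\in D}\kappa_r(\theta)^{1/3}+20\alpha(r).$$

**6. Proofs.** After some preliminaries, we prove Theorem 5.1 and then the results of Sections 2, 3 and 4.

6.1. *Notation and preliminaries.* We use the following inequality of Dehling and Philipp (1982). If $Y$ and $Z$ take values in the unit ball of a separable Hilbert space and are $\mathcal G$- and $\mathcal G'$-measurable, respectively, then

$$|E\langle Y,Z\rangle-\langle EY,EZ\rangle|\le10\,\alpha(\mathcal G,\mathcal G').\tag{6.1}$$

The complex case follows from the real one by multiplying $Y$ by a constant of modulus one.

Write $\|\cdot\|$ for the norm in $L^2(\mathbb G)$ or $L^2(\hat{\mathbb G})$. Let $\hat a(\theta)=(2\pi)^{-1/2}\int a(x)e^{i\theta x}dx$, and let $W_\ell a(x)=\ell^{-1}\int_0^\ell a(x+y)\,dy$ for $\ell\in\mathbb N$. The Fourier multiplier of $W_\ell$ has real part at least $\cos1>1/2$ on $|\theta|\le1/\ell$. Hence

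$$\|1_{\{|\theta|\le1/\ell\}}\hat a\|\le2\|W_\ell a\|.\tag{6.2}$$

For $|\theta|>K$, the average of $|e^{i\theta y}-1|^2$ over $0\le y\le2/K$ is at least one. Hence, for $\mathbb G=\mathbb R$,

$$\|1_{\{|\theta|>K\}}\hat a\|^2\le\frac K2\int_0^{2/K}\|a(\cdot+y)-a\|^2\,dy.\tag{6.3}$$

Let $a,b$ be real integrable random functions on $\mathbb G$ of norm at most one, measurable with respect to $\mathcal P_0$ and $\mathcal F_0$, respectively. Take $A=\overline{\hat a}$ and $B=\hat b$ in (5.1). Plancherel's theorem and the Cauchy–Schwarz inequality give

$$\frac1r\int_r^{2r}E\int a(x)\,(b\circ T_u)(x-S_u)\,dx\,du=\Gamma_r(\hat{\mathbb G}),\qquad|\Gamma_r(D)|^2\le E\|1_D\hat a\|^2.\tag{6.4}$$

The next lemma is standard Palm theory [cf. Berbee (1979), Chapter 3]. We prove it in the form needed here.

LEMMA 6.1. *Under* (A.1)–(A.3), *$Q$ is a shift-invariant probability measure, and*

$$\varepsilon_L\equiv\sup_{|F|\le1}\left|\frac1L\int_0^LEF(\sigma_xM)\,dx-Q[F]\right|\to0\qquad\text{as }L\to\infty.\tag{6.5}$$

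*For every measurable $H\ge0$,*

$$Q\left[\int H(y,e,\sigma_yN)\,N(dy,de)\right]=\frac1\mu\int EH(y,\xi_0,M)\,dy.\tag{6.6}$$

PROOF. We have $R_v\circ T_u=R_{u+v}-S_u$, $0\le R_1-R_0\le\sup_{0\le u\le1}|S_u|$ and $R_n/n\to\mu$. By the ergodic theorem, $E(R_1-R_0)=\mu$ and $(R_n-R_0)/n\to\mu$ in $L^1$. By (3.1),

$$E\int_{R_0}^{R_n}F(\sigma_xM)\,dx=n\mu\,Q[F].$$

Take $n=\lfloor L/\mu\rfloor$. The symmetric difference of $[R_0,R_n)$ and $[0,L)$ has length at most $|R_n-R_0-L|+2\min(R_0,L)$, whose expectation is $o(L)$. This proves (6.5). Applying (6.5) to $F$ and to $F\circ\sigma_y$ gives invariance.

The left side of (6.6), multiplied by $\mu$, is

$$\int_{\mathbb T}E\int_{R_0}^{R_1}H(S_u-x,\xi_u,M\circ T_u)\,dx\,du=\int_{\mathbb T}E\int_{R_{-u}}^{R_{1-u}}H(-x,\xi_0,M)\,dx\,du,$$

where we have composed with $T_{-u}$. Since $R$ is nondecreasing from $-\infty$ to $\infty$, the set $\{u:R_{-u}\le x<R_{1-u}\}$ has measure one for each $x$. □

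6.2. *Proof of the result from Section 5.*

PROOF OF THEOREM 5.1. Let $p(\theta)^2=E|A(\theta)|^2+E|B(\theta)|^2$, so that $\int p^2\le2$. For $z>0$, put $A_1=A1\{|A|\le zp\}$ and $A_2=A-A_1$. Define $B_1,B_2$ likewise. Let $\kappa=\sup_D\kappa_r$. By (2.2), the pair $(A_1,B_1)$ contributes at most $\int_Dz^2p^2\kappa_r\le2z^2\kappa$ to $|\Gamma_r(D)|$.

The rest of the integrand is bounded by $|A_2||B\circ T_u|+|A||B_2\circ T_u|$. Apply (6.1) to the $L^2(\hat{\mathbb G})$-valued variables $|A_2|$ and $|B\circ T_u|$. Since $E|B|\le p$ and $zp\,E|A_2|\le E|A|^2$, for $u\ge r$ we get

$$E\int|A_2||B\circ T_u|\le\int E|A_2|\,E|B|+10\alpha(r)\le z^{-1}+10\alpha(r).$$

The other term has the same bound. Thus $|\Gamma_r(D)|\le2z^2\kappa+2/z+20\alpha(r)$. Take $z=\kappa^{-1/3}$, or let $z\to\infty$ if $\kappa=0$. □

6.3. *Proofs of the results from Section 2.*

PROOF OF PROPOSITION 2.1. Fix $\theta$. The operators $V_uY=e^{i\theta S_u}Y\circ T_u$ form a unitary group on $L^2(P)$. For $u\ge0$, $V_u$ maps $L^2(\mathcal F_{-u})$ into $L^2(\mathcal F_0)$, and $V_{-u}$ maps $L^2(\mathcal P_u)$ into $L^2(\mathcal P_0)$. If $g$ is a common eigenfunction of the $V_u$, it follows that

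$$\operatorname{dist}(g,L^2(\mathcal F_0))=\operatorname{dist}(V_ug,L^2(\mathcal F_0))\le\operatorname{dist}(g,L^2(\mathcal F_{-u}))\to0.$$

The same argument applies to the past. So *every common eigenfunction is $\mathcal P_0\cap\mathcal F_0$-measurable*. Taking $a=\bar g$ and $b=g$ in (2.2) proves (i).

Suppose next that $\kappa_r(\theta)\not\to0$. We show that $\theta\in\Lambda$. There are $c>0$, times $u_k\to\infty$ and variables $a_k,b_k$ as in (2.2) such that $Y_k=V_{u_k}b_k$ satisfies $|Ea_kY_k|\ge c$. Put $v=\min(u_j,u_k)$. The factor $e^{i\theta S_v}$ cancels in $Y_j\bar Y_k$, so this product is $\mathcal F_v$-measurable. By (6.1),

$$|E[a_jY_j\,\overline{a_kY_k}]|\le|E[Y_j\bar Y_k]|+10\alpha(v).$$

Pass to a subsequence along which $Y_k\to Y$ and $a_kY_k\to Z$ weakly in $L^2(P)$. Letting $k\to\infty$ and then $j\to\infty$ gives

$$E|Y|^2\ge E|Z|^2\ge|EZ|^2\ge c^2.$$

Let $\mathcal W$ be the space of $Y'\in L^2(P)$ such that $V_uY'$ is $\mathcal F_0$-measurable for every $u\in\mathbb T$. It is invariant under each $V_u$. It contains $Y$, because $V_uY_k\in L^2(\mathcal F_0)$ as soon as $u+u_k\ge0$. For $Y',Y''\in\mathcal W$, the variable

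$$(Y'\overline{Y''})\circ T_{-u}=V_{-u}Y'\cdot\overline{V_{-u}Y''}$$

is $\mathcal F_0$-measurable for every $u$. Thus $Y'\overline{Y''}$ is measurable with respect to $\bigcap_u\mathcal F_u$, which is trivial by (A.1).

Consequently $|Y|$ is a nonzero constant, and $g=Y/|Y|$ satisfies $V_ug=\chi(u)g$ for a measurable character $\chi$ of $\mathbb T$. By the first paragraph, $g$ is $\mathcal P_0\cap\mathcal F_0$-measurable. For $a,b$ as in (2.2),

$$E[aV_ub]=\chi(u)\,E[ag\cdot(b\bar g)\circ T_u].$$

Therefore (6.1) gives $\kappa_r(\theta)\le|r^{-1}\int_r^{2r}\chi(u)\,du|+10\alpha(r)$. This tends to zero unless $\chi\equiv1$. Hence $\chi\equiv1$ and $\theta\in\Lambda$.

We now prove uniformity. For $r'\ge r$, split $[r',2r')$ into intervals $[v+r,v+2r)$ with $v\ge0$ and a remainder shorter than $r$. Since $V_vb$ is admissible in (2.2) whenever $b$ is,

$$\kappa_{r'}\le\kappa_r+r/r'.\tag{6.7}$$

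Each $\kappa_r$ is continuous, because $|\kappa_r(\theta)-\kappa_r(\theta')|\le r^{-1}\int_r^{2r}E|e^{i(\theta-\theta')S_u}-1|\,du$. So for $\theta\notin\Lambda$ and $\epsilon\in(0,1)$, some $\kappa_r$ is less than $\epsilon$ on a neighborhood of $\theta$. By (i), this neighborhood misses $\Lambda$. By (6.7), $\kappa_{r'}<2\epsilon$ on it for all large $r'$. As $\Lambda$ is clearly a group, (ii) follows.

For (iii), let $\theta\in\Lambda$. Then $Ee^{i\theta S_u}=E[g\cdot\bar g\circ T_u]$ is within $10\alpha(u)$ of $|Eg|^2$. Hence $|Ee^{i\theta S_u}-Ee^{i\theta S_m}|\le20\alpha(m)$ for $u\ge m$. If $\Lambda=\hat{\mathbb G}$, we can therefore choose $m$ and $\delta>0$ such that $\operatorname{Re}Ee^{i\theta S_u}\ge1/2$ for all $|\theta|\le\delta$ and $u\ge m$. But $S_u\to\infty$ implies $\int_{-\delta}^\delta Ee^{i\theta S_u}d\theta\to0$, a contradiction.

Under (A.5), part (i) shows that the group $\Lambda$ is bounded, so $\Lambda=\{0\}$. Given $\epsilon>0$, choose $r$ and $K$ with $\kappa_r\le\epsilon$ on $|\theta|>K$. Apply (6.7) there and (ii) on $\delta\le|\theta|\le K$. This proves (iv). □

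PROOF OF PROPOSITION 2.2. (i) If $\theta\in\Lambda$, then $e^{i\theta S_1}=g\cdot\bar g\circ T_1$ is $\mathcal P_0\vee\mathcal F_1$-measurable. Thus $x\mapsto e^{i\theta x}$ is almost everywhere constant under the conditional law of $S_1$, and hence under its unconditional law. So $g$ is an eigenfunction of the mixing map $T_1$, and the constant equals one. For the reverse inclusion, take $g=1$.

(ii) Put $\mathcal G_j=\mathcal P_j\vee\mathcal F_{j+m}$. A measurable Lebesgue decomposition of the conditional law gives an event $G$ with $P(G)>0$ such that $P(G,\,S_m\in\cdot\mid\mathcal G_0)$ is almost surely absolutely continuous. Let $G_j=T_j^{-1}G\setminus\bigcup_{0\le k<j}T_k^{-1}G$.

For $0\le j\le r-m$, the σ-field $\mathcal G_j$ contains $\mathcal P_0\vee\mathcal F_r$, and $S_u-S_m\circ T_j$ is $\mathcal G_j$-measurable for $u\ge r$. Hence

$$\kappa_r(\theta)\le\sum_{j=0}^{r-m}E\big|E(1_{G_j}e^{i\theta S_m\circ T_j}\mid\mathcal G_j)\big|+P\Big(\bigcap_{j=0}^{r-m}T_j^{-1}G^c\Big).$$

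The sum tends to zero as $|\theta|\to\infty$, by the Riemann–Lebesgue lemma and dominated convergence. The last term tends to zero as $r\to\infty$, by ergodicity. □

6.4. *Proofs of the results from Section 3.*

PROOF OF THEOREM 3.1. Translates of bounded $\mathcal N^-$-measurable functions are dense in $L^1(Q)$, and the supremum in (i) is nonincreasing in $t$. So it suffices to estimate $Q[f\cdot h\circ\sigma_{2t}]$ for $h\in\mathcal H$ and real $\mathcal N^-$-measurable $f$ with $|f|\le1$ and $Q[f]=0$. For (ii), the estimate must be uniform in $f$.

Fix positive integers $m\le r$ and $\ell\le L$, and a number $K\ge\pi$. Below, $o(1)$ denotes a term that vanishes when first $t\to\infty$ and then $L\to\infty$, uniformly in $f$ and $h$, with $m,r,\ell,K$ fixed.

*Step 1: reduction to an inner product.* Let $M^-$ and $M^+$ be the parts of $M$ coming from $u\le-1$ and $u\ge1$. By (A.2) and Fubini's theorem, they are $\mathcal P_0$- and $\mathcal F_0$-measurable, respectively. Define

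$$a(x)=L^{-1/2}1_{[0,L)}(x)f(\sigma_{x-t}M^-),\qquad b(x)=L^{-1/2}1_{[0,L)}(x)h(\sigma_{x+t}M^+).$$

Define $a^\circ,b^\circ$ in the same way with $M$ in place of $M^\pm$. All four functions have norm at most one, and

$$P(a\ne a^\circ)+P(b\ne b^\circ)\le P\Big(\inf_{u\ge-1}S_u\le L-t\Big)+P(R_1>t)=o(1).\tag{6.8}$$

By (3.1), $(b^\circ\circ T_u)(x-S_u)=L^{-1/2}1_{[0,L)}(x-S_u)\,h(\sigma_{x+t}M)$. Therefore $\int a^\circ(x)(b^\circ\circ T_u)(x-S_u)\,dx$ differs by at most $|S_u|/L$ from

$$\frac1L\int_0^Lf(\sigma_{x-t}M)\,h(\sigma_{x+t}M)\,dx.$$

The expectation of this average is within $\varepsilon_L$ of $Q[f\cdot h\circ\sigma_{2t}]$. Averaging over $u\in[r,2r)$ and using (6.4) and (6.8), we obtain

$$Q[f\cdot h\circ\sigma_{2t}]=\Gamma_r(D_0)+\Gamma_r(D_1)+\Gamma_r(D_2)+o(1),$$

where $D_0=\{|\theta|\le1/\ell\}$, $D_1=\{1/\ell<|\theta|\le K\}$ and $D_2=\{|\theta|>K\}$.

*Step 2: low frequencies.* On $D_0$, replacing $e^{i\theta S_u}$ by $e^{i\theta(S_u-S_m)}$ costs at most $E|S_m|/\ell$. The random function $e^{i\theta(S_u-S_m)}\hat b(\theta)\circ T_u$ is $\mathcal F_m$-measurable and has norm at most one. By (6.1) and (6.2),

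$$|\Gamma_r(D_0)|\le E|S_m|/\ell+10\alpha(m)+2\|W_\ell Ea\|.$$

For $0\le x\le L-\ell$, apply (6.5) to $f\circ\sigma_{x-t}$, which has $Q$-mean zero. This gives $|W_\ell Ea^\circ(x)|\le L^{-1/2}\varepsilon_\ell$. Elsewhere $W_\ell Ea^\circ$ is bounded by $L^{-1/2}$ and vanishes off a set of measure at most $2\ell$. By (6.8), $\|W_\ell Ea\|\le\varepsilon_\ell+o(1)$.

*Step 3: high frequencies.* These occur only if $\mathbb G=\mathbb R$. Put

$$\omega_f(s)=\sup_{0\le y\le s}Q[(f\circ\sigma_y-f)^2]^{1/2}.$$

A measurable flow on a standard probability space is strongly continuous on $L^2$, so $\omega_f(s)\to0$ as $s\to0$. By (6.5), for $y\ge0$,

$$E\|a^\circ(\cdot+y)-a^\circ\|^2\le Q[(f\circ\sigma_y-f)^2]+4\varepsilon_L+2y/L.$$

Hence $|\Gamma_r(D_2)|\le\omega_f(2/K)+o(1)$, by (6.3), (6.4) and (6.8).

*Step 4: conclusion.* Apply Theorem 5.1 on $D_1$. Together with the preceding steps, this yields

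$$\begin{aligned}|Q[f\cdot h\circ\sigma_{2t}]|\le{}&10\alpha(m)+E|S_m|/\ell+2\varepsilon_\ell+\omega_f(2/K)\\&+4\sup_{D_1}\kappa_r^{1/3}+20\alpha(r)+o(1).\end{aligned}$$

Let $t,L,r,K,\ell,m$ tend to infinity in this order. Since $\Lambda=\{0\}$, Proposition 2.1(ii) gives (i).

Only the term $\omega_f$ depends on $f$. It is absent if $\mathbb G=\mathbb Z$. Under (A.5), we avoid it by applying Theorem 5.1 on $D_1\cup D_2$ and using Proposition 2.1(iv). This proves (ii). □

PROOF OF COROLLARY 3.2. Put $f(N)=\mu\int w(y)N(dy)$. By (6.6), $Q[f]=1$ and

$$Q[f\cdot h\circ\sigma_t]=\int w(y)\,Eh(\sigma_{t-y}M)\,dy.$$

The first claim now follows from Theorem 3.1(i).

The overshoot exceeds $y$ exactly when $M((t,t+y])=0$. For $0\le s<\eta<y$, the interval $(t,t+y]$ contains $t-s+(\eta,y]$ and is contained in $t-s+(0,y+\eta]$. Take $w$ uniform on $[0,\eta)$, and let $t\to\infty$ and then $\eta\to0$. By (3.2), the limiting probability is $Q(N((0,y])=0)=E(S_1-y)^+/\mu$. □

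PROOF OF THEOREM 3.3. We may assume that $0\le\phi,\psi\le1$. Put $N_\phi(B)=\int_{B\times\mathbb K}\phi(e)N(dx,de)$ and $U^*(B)=E[\phi(\xi_0)M_\psi(B)]$. Let $J=[0,\eta)$ with $\eta\le1$ as in (A.4). Thus $J=\{0\}$ if $\mathbb G=\mathbb Z$. Since $S_{-u}$ has the law of $-S_u$, (6.6) gives

$$Q[N(J)^2]\le\mu^{-1}|J|\,EM((-\eta,\eta))<\infty.$$

So $N(B)\in L^2(Q)$ for every bounded $B$. By (6.6) and the mixing of $Q$,

$$\frac1{|J|}\int_JU^*(t+I-y)\,dy=\frac\mu{|J|}Q[N_\phi(J)N_\psi(t+I)]\to\frac{|I|}\mu E\phi(\xi_0)\,E\psi(\xi_0).$$

If $\mathbb G=\mathbb Z$, the left side is $U^*(t+I)$. If $\mathbb G=\mathbb R$, apply this to $I$ lengthened and shortened by $\eta$ at each end, and let $\eta\to0$. In both cases $U^*(t+I)$ has the stated limit.

It remains to remove the contribution of $u<0$. Let $\rho_z(s)=s1\{s>z\}$, $z\ge0$. Since $I\subset I+J-y$ for $y\in J$, (6.6) and the Cauchy–Schwarz inequality give

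$$E\rho_z(M(t+I))\le\frac\mu{|J|}\,Q[N(J)^2]^{1/2}\,Q[\rho_z(N(I+J))^2]^{1/2}.\tag{6.9}$$

Thus the variables $M(t+I)$ are uniformly integrable. The part of $M(t+I)$ coming from $u<0$ vanishes for all large $t$, because $R_0<\infty$. Its expectation therefore tends to zero. □

PROOF OF THEOREM 3.4. Put $\gamma_n=\gamma\circ T_n$ and $S'_n=(S_n-\gamma_n+\gamma_0)/d$. By (2.1), $S'$ is integer-valued off an invariant null set. By Proposition 2.1(i), it satisfies (A.2) and (A.3) with state space $\mathbb Z$, marks $\gamma_n$ and mean $\mu/d$. Inequality (6.9) was proved without any condition on $\Lambda$. Taking $z=0$ there shows that $\sum_nP(|S_n|<d)<\infty$, so $S'$ satisfies (A.4).

Suppose that $g'$ solves (2.1) for $S'$ at a frequency $\theta$. Then $g'e^{-i\theta\gamma/d}$ solves (2.1) for $S$ at $\theta/d$. Hence $\theta\in2\pi\mathbb Z$, and Theorem 3.3 applies to $S'$.

Consider the measures $\lambda_k=\sum_{n\ge0}P(S'_n=k,\,(\gamma_0,\gamma_n)\in\cdot)$ on $[0,d]^2$. They converge on product functions, and hence weakly, to $d/\mu$ times the law of $(\gamma'',\gamma')$. Finally,

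$$\sum_{n\ge0}E\psi(S_n-kd)=\sum_j\int\psi(jd+y-x)\,\lambda_{k+j}(dx,dy),$$

and only a fixed finite set of $j$ contributes. □

PROOF OF THEOREM 3.5. Write $X_j=S_j-S_{j-1}$. By the ergodic theorem, $S_j/j\to\infty$ as $|j|\to\infty$. In particular, $\Lambda$ is discrete. We may take $I=(0,y]$ and $t>0$. Fix $\eta\in(0,1]$ and $z\ge1$, and put

$$G_j=\{X_j\ge\eta,\ M(S_j+t+I)>0\},\qquad\nu_j=\min\{i:S_i>S_j+t\}.$$

The probability $p(t)=P(G_j)$ does not depend on $j$, and $P(M(t+I)>0)\le p(t)+P(X_0<\eta)$. So the first claim follows if $p(t)\to0$ for each $\eta$. By stationarity,

$$E(\nu_{j+1}-\nu_j)=\sum_iP(0<S_i-t\le S_1)=\sum_iP(S_{-i}<-t\le S_{1-i})=1.\tag{6.10}$$

Let $n=2r$. Let $a$ and $b$ be $(n\eta)^{-1/2}$ times the indicators of the sets

$$\bigcup_{-n<j\le0,\ X_j\ge\eta}(S_j-\eta,S_j]\qquad\text{and}\qquad\bigcup_{i\ge0,\ |i-\nu_0|\le zn}(S_i-t-y-\eta,\ S_i-t],$$

respectively. They are $\mathcal P_0$- and $\mathcal F_0$-measurable. The first union is disjoint. We have $\|a\|\le1$ and $\|b\|\le C\equiv\{3z(y+\eta)/\eta\}^{1/2}$.

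Let $r\le u<2r$. The function $(b\circ T_u)(\cdot-S_u)$ is given by the second union, with the index conditions replaced by $i\ge u$ and $|i-\nu_u|\le zn$. Suppose that $S_u-S_{-n}\le t$ and $\nu_u-\nu_{-n}\le zn$. Then every $\nu_j$ with $-n<j\le0$ satisfies these conditions. Moreover, on $G_j$ the interval with index $\nu_j$ covers $(S_j-\eta,S_j]$. So in this case $\int a(x)(b\circ T_u)(x-S_u)\,dx\ge n^{-1}\sum_{-n<j\le0}1_{G_j}$. By (6.10), Markov's inequality and (6.4),

$$p(t)\le C|\Gamma_r(\mathbb R)|+2/z+P(S_{2n}>t),\tag{6.11}$$

where $\Gamma_r$ is formed from $a$ and $b/C$.

Let $D_0$ be the set of $\theta\in[-K,K]$ within $1/\ell$ of $\Lambda$. Let $D_1=[-K,K]\setminus D_0$ and $D_2=\{|\theta|>K\}$. Since $\|a(\cdot+s)-a\|^2\le2s/\eta$, (6.3) and (6.4) give $|\Gamma_r(D_2)|^2\le2/(K\eta)$. By Theorem 5.1 and Proposition 2.1(ii), $\Gamma_r(D_1)\to0$ as $r\to\infty$, uniformly in $t$.

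For any $\theta_0$, apply (6.2) to $a(x)e^{i\theta_0x}$ and use $a\ge0$. This gives

$$E\|1_{\{|\theta-\theta_0|\le1/\ell\}}\hat a\|^2\le\frac4\ell E\iint_{|x-x'|\le\ell}a(x)a(x')\,dx\,dx'\le4E\min\Big\{2,\frac{M([-2\ell,2\ell])}\ell\Big\}.$$

The last bound is obtained by splitting the $x$-integral over the intervals $(S_j-\eta,S_j]$ and using stationarity. It tends to zero as $\ell\to\infty$, because $S_j/j\to\infty$. The set $D_0$ is covered by such frequency intervals centered at the finitely many points of $\Lambda\cap[-K-1,K+1]$. Letting $t,r,\ell,K,z$ tend to infinity in this order in (6.11) gives $p(t)\to0$.

For the second claim, consider $Q_\infty[F]=E\int_0^{X_1}F(\sigma_xM)\,dx$. This measure is shift invariant, being the image of the invariant measure of the special flow under $X_1$. The proof of (6.6) applies to it with $\mu$ replaced by one. Under (A.4), so does the proof of (6.9). Hence the variables $M(t+I)$ are uniformly integrable, and their expectations tend to zero. □

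6.5. *Proofs of the results from Section 4.*

PROOF OF THEOREM 4.1. Denote the points of $N$ by $\cdots<t_0\le0<t_1<\cdots$. Here $M$ generates $\mathcal A$, and its restrictions to $(-\infty,0]$ and $(0,\infty)$ generate $\mathcal P_0$ and $\mathcal F_0$.

Suppose that $0\ne\theta\in\Lambda$, and write $g=\tilde g(M)$ in (2.1). Put $\Phi(N)=e^{i\theta t_0}\tilde g(\sigma_{t_0}N)$. Almost surely, $\Phi(\sigma_xM)=e^{-i\theta x}g$ for all $x$. By (3.2), $|\Phi|=1$ and $\Phi\circ\sigma_x=e^{-i\theta x}\Phi$ $Q$-almost surely. So $Q$ is not weakly mixing. Strong mixing implies tail triviality, which implies mixing and hence weak mixing. Together with Theorem 3.1 and Proposition 2.1(iv), this proves (i), (ii) and the sufficiency in (iii).

For the necessity in (iii), suppose that $\alpha_Q(t)\to0$. Let $a=\tilde a(M)$ and $b=\tilde b(M)$ be as in (2.2), where $\tilde a$ and $\tilde b$ are bounded by one and are $\mathcal N^-$- and $\mathcal N^+$-measurable. Define

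$$F(N)=\int_{(-1,0]}e^{-i\theta y}\tilde a(\sigma_yN)\,N(dy),\qquad G(N)=\frac1r\sum_{u=r}^{2r-1}e^{i\theta t_u}\tilde b(\sigma_{t_u}N).$$

Then $F$ is $\mathcal N^-$-measurable, $G$ is $\mathcal N^+$-measurable, and $E[aG(M)]$ is the average in (2.2). A shift by $s\ge0$ moves the range of summation in $G$ by $N((0,s])$. Hence

$$|e^{i\theta s}G(\sigma_sN)-G(N)|\le2\min\{1,N((0,s])/r\}.$$

By (6.6), $\mu|Q[F]|\le2/|\theta|$ and

$$\mu e^{i\theta t}Q[F\cdot G\circ\sigma_t]=\int_{-1}^0E[a\,e^{i\theta(t-y)}G(\sigma_{t-y}M)]\,dy.$$

Since $|F|\le N((-1,0])$, truncating this count at $z$ and applying (6.1) yields

$$\kappa_r(\theta)\le\frac2{|\theta|}+2E\min\Big\{1,\frac{M((0,t+1])}r\Big\}+10\mu z\,\alpha_Q(t)+2\mu\,Q[\rho_z(N((-1,0]))].$$

Let $|\theta|,r,t,z$ tend to infinity in this order. As $Q[N((-1,0])]=1/\mu<\infty$, we obtain (A.5). □

PROOF OF THEOREM 4.2. Strong mixing implies total ergodicity. For the converse, let $T_u$ be the shifts of the given point process. Let $\mathcal P_0$ and $\mathcal F_0$ be generated by its points in $(-\infty,0]$ and $(0,\infty)$. Put $S_u=k$ for $t_k\le u<t_{k+1}$, and take constant marks. Then (A.1)–(A.3) hold with $\mathbb G=\mathbb Z$, and $M(\{k\})=t_{k+1}-t_k$. Formula (3.2) averages the interval sequence as seen from the points in $(0,1]$. So $Q$ is the Palm law of the intervals.

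Let $\theta\in\Lambda$. By Proposition 2.1(iii), $\Lambda$ is finite, so $e^{i\theta}$ is a root of unity. By (2.1) and Fubini's theorem, almost surely $g\circ T_u=e^{-i\theta S_u}g$ for almost every $u$. The average of $g\circ T_u$ over $u\in[t_0,t_1)$ depends only on the interval sequence; call it $\Phi(M)$. Then $\Phi(\sigma_kM)=e^{-i\theta k}g$ almost surely for all $k$. Hence $\Phi$ is an eigenfunction for $Q$ with eigenvalue $e^{-i\theta}$. Total ergodicity forces $\theta=0$. Now apply Theorem 3.1(ii), and Corollary 3.2 with $w=1_{\{0\}}$. □

PROOF OF PROPOSITION 4.3. Take a transformation that is weakly mixing but not mixing. Some indicator function then has autocovariances that do not tend to zero. This gives a weakly mixing stationary sequence $Z=\{Z_t\}$ with values in $\{1/3,2/3\}$ and $\operatorname{Cov}(Z_0,Z_t)\not\to0$. Given $Z$, let $Y_t$ be independent zero–one variables with means $Z_t$. Let $\{X_n\}$ be the gaps between successive ones, conditionally on $Y_0=1$. This sequence is stationary with $\mu=1/EZ_0$, and for $t\ge1$,

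$$U(\{t\})=E[Z_0Z_t]/EZ_0\not\to1/\mu.$$

The process $Y$ is a factor of the product of $Z$ and an i.i.d. sequence, so it is weakly mixing. The construction of $\Phi$ in the proof of Theorem 4.1 does not use strong mixing, and it shows that $\Lambda=\{0\}$.

Write the indicator of a future tail event of $\{X_n\}$ as $F(Y_1,Y_2,\ldots)$. The function $F$ is invariant under finite permutations, and $F(0,y_2,y_3,\ldots)=F(y_2,y_3,\ldots)$. Given $Z$, pair the $k$th variable of mean $1/3$ with the $k$th variable of mean $2/3$. These pairs are i.i.d. By the Hewitt–Savage law, $F(Y_1,Y_2,\ldots)=q(Z)$ almost surely for some $q$.

Since $P(Y_1=0\mid Z)>0$, the second invariance shows that $q$ is shift invariant, and hence constant. So the future tail is trivial, and it remains so after conditioning on $Y_0=1$. Reversing time gives the same conclusion for the past tail. □
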